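\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\uv}{\mathfrak{u}_v}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\muH}{\mu_{\mathbb{H}}}
\newcommand{\inv}{^{-1}}

\title{Trivializations of moment maps by horizontal transport}
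\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short common proof of two theorems of Ballandras. The first trivializes the real moment map of a smooth affine variety over each component of a regular locus. The second is the local triviality of the hyperkähler moment map of a quiver over generic parameters. Both follow from an elementary inequality, valid for every linear action of a compact group, which shows that horizontal vector fields grow at most linearly. Ehresmann's argument then applies even though the maps are not proper. The proof needs no geometric invariant theory, no Morse theory and no change of complex structure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Families of symplectic and hyperkähler quotients}
When the level of a moment map moves in the center of the Lie algebra, the corresponding quotients form a family. For a proper moment map, Ehresmann's theorem \cite{Ehr} shows that this family is locally trivial over the regular values. Moment maps of linear actions are usually not proper, and then a horizontal lift of a path could escape to infinity in finite time.

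Ballandras \cite{Bal} proved local triviality for affine varieties and for quivers by another route. He moves between levels with Kempf--Ness theory, so he has to know that stability is locally independent of the parameter. For affine varieties this comes from the convergence of the gradient flow of the squared norm of the moment map. For quivers it comes from versions of the Hilbert--Mumford criterion and of King's criterion with real parameters. The three hyperkähler parameters are then moved one after another, following Kronheimer \cite{Kro} and Nakajima \cite{Nak}. The resulting local system of cohomology groups is the one behind the Weyl group actions of Nakajima \cite{Nak} and Maffei \cite{Maf}. A trivialization over lines had been obtained earlier by Crawley-Boevey and Van den Bergh \cite{CBVdB}.

We show directly that horizontal lifts do not escape. Let $\mu$ be the real or hyperkähler moment map of a linear action of a compact group with Lie algebra $\hh$. Let $\Delta$ be the closure of the set of values of $\mu$ at points with infinite stabilizer. The main step is the inequality
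\begin{equation}\label{eq_key}
|Y|\,\dist(\mu(x),\Delta)\le C\,\|x\|\,\|Yx\|\qquad\text{for all $x$ and all $Y\in\hh$}.
\end{equation}
Its proof takes one paragraph: if $Yx$ is small then $x$ is close to a point with infinite stabilizer, and $\mu$ is quadratic. Grönwall's lemma then produces the trivialization.

The passage from such a bound to a fibration is classical. It underlies the extension of Ehresmann's theorem by Rabier \cite{Rab}, see also Kurdyka--Orro--Simon \cite{KOS}, and we include the few lines needed here. Two related estimates should be mentioned. Bielawski \cite{Bie} bounds $\|Yx\|$ from below on a hyperkähler level set, assuming that the action is locally free on $\mu\inv(0)\setminus\{0\}$. Fisher \cite{Fis} proves global \L ojasiewicz inequalities for $|\mu|^2$, for linear actions of compact groups in the real case and of tori in the hyperkähler case. We use neither these results nor any result of \cite{Bal}.

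The next two subsections state the theorems. They contain Theorems 1.2.2 and 1.3.3 of the arXiv version of \cite{Bal}. The common argument is in Section \ref{sect_linear}. Sections \ref{sect_affine} and \ref{sect_quiver}, which are independent of each other, check that it applies to the two regular loci.

\subsection{Real moment map of an affine variety}\label{subsect_intro_real}
Let $G$ be a connected complex reductive group acting linearly on a hermitian space $W$, in such a way that a maximal compact subgroup $H$ acts unitarily. Fix an invariant scalar product on the Lie algebra $\hh$ of $H$, and write $Z(\hh)$ for the center. The real moment map $\mu:W\to\hh$ is given by
\[
\langle\mu(x),Y\rangle=\frac12\left.\frac{d}{dt}\|\exp(itY)x\|^2\right|_{t=0}.
\]
Let $\mu_X$ be its restriction to a smooth closed $G$-stable subvariety $X\subset W$.

Choose a maximal torus of $H$, with Lie algebra $\ttt$. Let $A\subset\ttt$ be the set of weights, so that $W=\bigoplus_{\alpha\in A}W_\alpha$ and $iY$ acts on $W_\alpha$ by $\langle\alpha,Y\rangle$ for $Y\in\ttt$. For $A'\subset A$, let $C(A')$ be the cone of nonnegative combinations of $A'$. Put
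\[
\Sigma=\bigcup_{A'\subset A,\ \operatorname{span}A'\ne\ttt}C(A'),
\qquad C(A)^{\reg}=C(A)\setminus\Sigma .
\]
For $\theta\in Z(\hh)$, a point $x$ is $\theta$-semistable if $\overline{Gx}$ meets $\mu\inv(\theta)$.\footnote{In \cite{Bal} one asks for a point $y\in\overline{Gx}$ whose Kempf--Ness function is minimal at the identity. This is the same condition. At $h\exp(itY)$, with $h\in H$, that function equals $\|\exp(itY)y\|^2-2t\langle\theta,Y\rangle$, which is convex in $t$ and has derivative $2\langle\mu(y)-\theta,Y\rangle$ at $t=0$.} The regular locus $B^{\reg}$ of \cite{Bal} consists of those $\theta\in C(A)^{\reg}\cap Z(\hh)$ for which $X$ has $\theta$-semistable points and $G$ acts freely on them.

\begin{theorem}[Trivialization of the real moment map]\label{th_real}
Let $U$ be a connected component of $C(A)^{\reg}\cap Z(\hh)$ and let $\theta_0\in U$. Then $\mu_X\inv(U)$ and $\mu_X\inv(\theta_0)$ are manifolds, and some $H$-equivariant diffeomorphism $f$ fits into a commutative triangle
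\[
\begin{tikzcd}
U\times\mu_X\inv(\theta_0)\arrow[rd]\arrow[r,"f"',"\sim"] & \mu_X\inv(U)\arrow[d,"\mu_X"]\\
 & U.
\end{tikzcd}
\]
Every connected component of $B^{\reg}$ is such a $U$. For these components $f$ induces a diffeomorphism $U\times\mu_X\inv(\theta_0)/H\to\mu_X\inv(U)/H$ over $U$.
\end{theorem}

\subsection{Hyperkähler moment map of a quiver}\label{subsect_intro_quiver}
Consider a finite quiver with vertices $\Omega_0$ and edges $\Omega_1$. The extended quiver $\widetilde\Gamma$ has, for each edge $\gamma:t(\gamma)\to h(\gamma)$, an additional opposite edge $\overline\gamma$. Let $v$ be a dimension vector. We discard the vertices where it vanishes and set
\[
\Rep(\widetilde\Gamma,v)=\bigoplus_{\gamma\in\Omega_1}
\Hom(\C^{v_{t(\gamma)}},\C^{v_{h(\gamma)}})\oplus\Hom(\C^{v_{h(\gamma)}},\C^{v_{t(\gamma)}}).
\]
This space carries the Hilbert--Schmidt norm and three orthogonal complex structures
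\[
I(\phi_\gamma,\phi_{\overline\gamma})=(i\phi_\gamma,i\phi_{\overline\gamma}),\qquad
J(\phi_\gamma,\phi_{\overline\gamma})=(-\phi_{\overline\gamma}^\dagger,\phi_\gamma^\dagger),\qquad K=IJ.
\]
They commute with the action by change of basis of the compact connected group
\[
U_v=\Big\{(g_j)\in\prod_{j\in\Omega_0}U(v_j)\ \Big|\ \prod_j\det g_j=1\Big\}.
\]
On its Lie algebra $\uv$ we use the scalar product $\langle Y,Z\rangle=-\sum_j\tr(Y_jZ_j)$. The opposite sign, used in \cite{Bal}, only changes the sign of the moment maps. The real moment maps for $I$, $J$ and $K$ are the components of
\[
\muH=(\mu_I,\mu_J,\mu_K):\Rep(\widetilde\Gamma,v)\to\uv^{\oplus3}.
\]

For $\theta=(\theta_I,\theta_J,\theta_K)\in(\RR^{\Omega_0})^3$ and a dimension vector $w$, write
\[
w\cdot\theta=\sum_jw_j\,(\theta_{I,j},\theta_{J,j},\theta_{K,j})\in\RR^3,
\qquad H_w=\{\theta\mid w\cdot\theta=0\}.
\]
Sending each $\theta_a$, for $a\in\{I,J,K\}$, to $(-i\theta_{a,j}\Id_{v_j})_j$ identifies $H_v$ with $Z(\uv)^{\oplus 3}$. The quotients $\muH\inv(\theta)/U_v$ for $\theta\in H_v$ are Nakajima's quiver varieties. The regular locus is the open subset
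\[
H_v^{\reg}=H_v\setminus\bigcup_{0<w<v}H_w,
\]
where $0<w<v$ means that $0\le w_j\le v_j$ for all $j$ and $w\ne0,v$.

\begin{theorem}[Trivialization of the hyperkähler moment map]\label{th_hk}
Let $\theta_0\in H_v^{\reg}$ and let $V$ be any convex open neighborhood of $\theta_0$ in $H_v^{\reg}$, for instance a small ball. Then $\muH\inv(V)$ and $\muH\inv(\theta_0)$ are manifolds, and some $U_v$-equivariant diffeomorphism $f$ fits into a commutative triangle
\[
\begin{tikzcd}
V\times\muH\inv(\theta_0)\arrow[rd]\arrow[r,"f"',"\sim"] & \muH\inv(V)\arrow[d,"\muH"]\\
 & V.
\end{tikzcd}
\]
The quotients by $U_v$ are manifolds too, and $f$ induces a diffeomorphism $V\times\muH\inv(\theta_0)/U_v\to\muH\inv(V)/U_v$ over $V$.
\end{theorem}

We allow empty fibers, so $v$ is not required to be a root.

\section{Horizontal transport for linear actions}\label{sect_linear}
This section treats the real case $r=1$ and the hyperkähler case $r=3$ together. Let $W$ be a finite dimensional real vector space with scalar product $(\cdot,\cdot)$ and orthogonal complex structures $I_1,\dots,I_r$. If $r=3$ we require $I_1I_2I_3=-1$. A compact connected group $H$ acts on $W$ by linear isometries commuting with every $I_a$. Its Lie algebra $\hh$ has an invariant scalar product $\langle\cdot,\cdot\rangle$. We assume $\hh\ne0$, since otherwise the space of parameters is a point. The norm is written $\|\cdot\|$ on $W$ and $|\cdot|$ on $\hh$ and $\hh^{\oplus r}$.

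\subsection{Differential of the moment map}
The moment map $\mu=(\mu_1,\dots,\mu_r):W\to\hh^{\oplus r}$ is the $H$-equivariant quadratic map given by
\begin{equation}\label{eq_mu}
\langle\mu_a(x),Y\rangle=\frac12\left.\frac{d}{dt}\|\exp(tI_aY)x\|^2\right|_{t=0}=(I_aYx,x).
\end{equation}
The operator $I_aY$ is symmetric, being a product of commuting skew operators. Hence $\langle d_x\mu_a(u),Y\rangle=2(I_aYx,u)$, and the adjoint of $d_x\mu$ sends $\mathbf Y=(Y_1,\dots,Y_r)$ to
\begin{equation}\label{eq_adjoint}
(d_x\mu)^*\mathbf Y=2\sum_aI_aY_ax.
\end{equation}
The following orthogonality is familiar from the hyperkähler quotient construction \cite{HKLR}.

\begin{lemma}\label{lemma_orth}
If $\mu(x)\in Z(\hh)^{\oplus r}$, then $\|(d_x\mu)^*\mathbf Y\|^2=4\sum_a\|Y_ax\|^2$.
\end{lemma}
\begin{proof}
We show that the terms in \eqref{eq_adjoint} are orthogonal. If $\{a,b,c\}=\{1,2,3\}$ then $I_bI_a=\pm I_c$, so for $Y,Z\in\hh$ formula \eqref{eq_mu} gives
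\[
\pm2(I_aYx,I_bZx)=2(I_cYx,Zx)=(I_c[Y,Z]x,x)=\langle\mu_c(x),[Y,Z]\rangle.
\]
The last term vanishes because $\mu_c(x)$ is central.
\end{proof}

\subsection{Lower bound for the infinitesimal action}
\begin{definition}[Discriminant]
The discriminant $\Delta\subset\hh^{\oplus r}$ is the closure of
\[
\{\mu(x)\mid x\in W\text{ and }Yx=0\text{ for some nonzero }Y\in\hh\}.
\]
It is $H$-invariant and contains $0$.
\end{definition}

\begin{lemma}\label{lemma_key}
There is a constant $C>0$ such that, for all $x\in W$ and $Y\in\hh$,
\[
|Y|\,\dist(\mu(x),\Delta)\le C\,\|x\|\,\|Yx\|.
\]
\end{lemma}
\begin{proof}
After rescaling $Y$ and acting by $H$ on the pair $(x,Y)$, we may assume that $Y$ lies in the unit sphere of the Lie algebra $\ttt$ of a fixed maximal torus. This sphere is compact, so it suffices to find a constant that works for all $x$ and for all $Y$ in a neighborhood of a given point $Y_0$ of the sphere.

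Let $W'=\ker Y_0$ and let $W''$ be its orthogonal complement. Every $Y\in\ttt$ is skew and commutes with $Y_0$, so it preserves $W'$ and $W''$. Since $Y_0$ is injective on $W''$, there is $\epsilon>0$ with $\|Yu\|\ge\epsilon\|u\|$ for all $u\in W''$ and all $Y$ near $Y_0$. Writing $x=x'+x''$ with $x'\in W'$ and $x''\in W''$, we get
\[
\|Yx\|\ge\|Yx''\|\ge\epsilon\|x''\|.
\]
Now $\mu(x')\in\Delta$, because $Y_0x'=0$. If $\beta$ is the symmetric bilinear map with $\mu(x)=\beta(x,x)$, then
\[
\dist(\mu(x),\Delta)\le|\mu(x)-\mu(x')|=|\beta(x+x',x'')|\le\frac{2\|\beta\|}{\epsilon}\,\|x\|\,\|Yx\|.\qedhere
\]
\end{proof}

\subsection{Trivialization away from the discriminant}
Let $W^\circ\subset W$ be the open set where $d_x\mu$ is surjective. On it the right inverse
\[
R_x=(d_x\mu)^*\big(d_x\mu\,(d_x\mu)^*\big)\inv
\]
of $d_x\mu$ depends smoothly on $x$. For $\xi\in Z(\hh)^{\oplus r}$, let $\Phi_t^\xi$ be the local flow on $W^\circ$ of the horizontal vector field $x\mapsto R_x\xi$. It is smooth in $(t,\xi,x)$ on its domain. It commutes with $H$, since $\mu$ is equivariant and $H$ preserves $\xi$ and both scalar products. Since $d_x\mu(R_x\xi)=\xi$, it satisfies
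\begin{equation}\label{eq_flow}
\mu(\Phi_t^\xi(x))=\mu(x)+t\xi.
\end{equation}

\begin{theorem}\label{th_linear}
Let $U$ be a convex open subset of $Z(\hh)^{\oplus r}$ disjoint from $\Delta$, and let $\theta_0\in U$. Then $\mu\inv(U)\subset W^\circ$, and
\[
f(\theta,x)=\Phi_1^{\theta-\theta_0}(x)
\]
defines an $H$-equivariant diffeomorphism $U\times\mu\inv(\theta_0)\to\mu\inv(U)$ with $\mu(f(\theta,x))=\theta$.
\end{theorem}
\begin{proof}
Let $x\in\mu\inv(U)$. Lemmas \ref{lemma_orth} and \ref{lemma_key} give, for all $\mathbf Y\in\hh^{\oplus r}$,
\[
|\mathbf Y|\le\frac{C\|x\|}{2\dist(\mu(x),\Delta)}\,\|(d_x\mu)^*\mathbf Y\|.
\]
So $(d_x\mu)^*$ is injective and $x\in W^\circ$. In particular $\mu\inv(U)$ and $\mu\inv(\theta_0)$ are submanifolds. If we write $R_x\xi=(d_x\mu)^*\mathbf Y$, then $\|R_x\xi\|^2=\langle\xi,\mathbf Y\rangle\le|\xi||\mathbf Y|$, and therefore
\begin{equation}\label{eq_growth}
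\|R_x\xi\|\le\frac{C|\xi|}{2\dist(\mu(x),\Delta)}\,\|x\|.
\end{equation}

Suppose that $\mu(x)+\xi$ also lies in $U$. The segment $S$ from $\mu(x)$ to $\mu(x)+\xi$ is contained in $U$, so it is at positive distance from $\Delta$. By \eqref{eq_flow} and \eqref{eq_growth} there is a constant $c$ such that $x(t)=\Phi^\xi_t(x)$ satisfies $\|\dot x(t)\|\le c\|x(t)\|$ at all times $t\in[0,1]$ where it is defined. By Grönwall's lemma it stays in
\[
\{y\in W\mid\mu(y)\in S,\ \|y\|\le e^c\|x\|\},
\]
which is a compact subset of $W^\circ$. Hence it is defined on all of $[0,1]$.

Thus $f$ is well defined, smooth and equivariant, and $\mu(f(\theta,x))=\theta$. Replacing $\xi$ by $-\xi$ reverses the flow, so $f$ has the smooth inverse $y\mapsto\big(\mu(y),\Phi_1^{\theta_0-\mu(y)}(y)\big)$.
\end{proof}

\begin{remark}
For $r=1$ centrality serves only for equivariance, because the formula of Lemma \ref{lemma_orth} holds at every point. The same proof thus shows that the real moment map of $W$ is a locally trivial fibration over all of $\hh\setminus\Delta$.
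\end{remark}

\section{Affine varieties and the real moment map}\label{sect_affine}
We keep the notation of \ref{subsect_intro_real} and apply Section \ref{sect_linear} with $r=1$ and $I_1=i$.

\subsection{Regular locus}
\begin{lemma}\label{lemma_real_reg}
The set $C(A)^{\reg}\cap Z(\hh)$ is disjoint from $\Delta$.
\end{lemma}
\begin{proof}
Let $\theta$ be in this set, and suppose that $Yx=0$ with $Y\ne0$. Acting by $H$ does not change $|\mu(x)-\theta|$, so we may assume $Y\in\ttt$. Write $x=\sum x_\alpha$ with $x_\alpha\in W_\alpha$. By \eqref{eq_mu}, the orthogonal projection of $\mu(x)$ to $\ttt$ is $\sum\|x_\alpha\|^2\alpha$. It lies in $\Sigma$, because the weights with $x_\alpha\ne0$ are orthogonal to $Y$. So $|\mu(x)-\theta|\ge\dist(\theta,\Sigma)$, which is positive and independent of $x$.
\end{proof}

To get a trivialization over a whole component we need the convexity of the chambers of a vector configuration. This is well known from the theory of secondary fans \cite{GKZ}; here is a direct proof.

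\begin{lemma}\label{lemma_convex}
The connected components of $C(A)^{\reg}$ are convex and open in $\ttt$. Hence those of $C(A)^{\reg}\cap Z(\hh)$ are convex and open in $Z(\hh)$.
\end{lemma}
\begin{proof}
Fix $\theta_0\in C(A)^{\reg}$ and consider the nonempty polyhedron
\[
Q=\Big\{a\in\RR_{\ge0}^A\ \Big|\ \sum a_\alpha\alpha=\theta_0\Big\}.
\]
It contains no line, so it has vertices. The support $\sigma\subset A$ of a vertex is linearly independent, and it spans $\ttt$ since $\theta_0\notin\Sigma$. Let $D$ be the intersection of the interiors of these simplicial cones $C(\sigma)$. It is a convex open subset of $C(A)$, it contains $\theta_0$, and its boundary lies in $\Sigma$. So $D$ is the component of $\theta_0$, provided that $D\cap\Sigma=\emptyset$.

Suppose that some $\theta\in D$ equals $\sum b_\alpha\alpha$, with $b\ge0$ supported on a set $A'$ that does not span $\ttt$. The linear form $\ell(a)=\sum_{\alpha\notin A'}a_\alpha$ is nonnegative on $Q$, so it attains its minimum on $Q$ at a vertex $a$, say with support $\sigma$. Since $\theta\in D$, we also have $\theta=\sum c_\alpha\alpha$ where $c\ge0$ has support exactly $\sigma$. As $\sigma\not\subset A'$, we get $\ell(c)>0=\ell(b)$. For small $s>0$ the point $a+s(b-c)$ then lies in $Q$ and has a smaller value of $\ell$ than $a$, a contradiction.
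\end{proof}

\subsection{Trivialization over a component of the regular locus}
\begin{proof}[Proof of Theorem \ref{th_real}]
By Lemmas \ref{lemma_real_reg} and \ref{lemma_convex}, Theorem \ref{th_linear} applies to $U$ and gives a trivialization $f$ of $\mu$ on the ambient space $W$.

By \eqref{eq_adjoint}, we have $R_x\xi=iY(x)x$ with $Y(x)\in\hh$ smooth in $x$. For $x\in X$ this vector is tangent to $Gx\subset X$. So $\mu_X$ is a submersion on $X\cap W^\circ$, and $\mu_X\inv(U)$ and $\mu_X\inv(\theta_0)$ are submanifolds. Moreover each flow line stays in one $G$-orbit: $x(t)=g(t)x(0)$, where $g(t)\in G$ solves $\dot g=iY(x(t))g$ with $g(0)=1$. Hence $f$ restricts to a diffeomorphism $U\times\mu_X\inv(\theta_0)\to\mu_X\inv(U)$.

For the same reason, an orbit closure that meets one fiber of $\mu$ over $U$ meets all of them. So the set of $\theta$-semistable points is the same for all $\theta\in U$, and $B^{\reg}$ is a union of components $U$. If $U\subset B^{\reg}$, then $H$ acts freely on $\mu_X\inv(U)$, which consists of semistable points. The quotients are then manifolds, and $f$ and $f\inv$ descend to smooth maps between them.
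\end{proof}

\section{Quiver varieties and the hyperkähler moment map}\label{sect_quiver}
We keep the notation of \ref{subsect_intro_quiver} and apply Section \ref{sect_linear} with $r=3$, $W=\Rep(\widetilde\Gamma,v)$ and $H=U_v$.

\subsection{Hyperkähler regular locus}
The next lemma is the trace argument of Kronheimer \cite{Kro} and Nakajima \cite{Nak}, written as an inequality.

\begin{lemma}\label{lemma_hk_reg}
Let $\theta\in H_v^{\reg}$. Then $\theta\notin\Delta$, and the only elements of $U_v$ that fix a point of $\muH\inv(\theta)$ are scalars.
\end{lemma}
\begin{proof}
Let $E=\bigoplus_j\C^{v_j}$ and $n=\dim E$. Suppose that $x\in\Rep(\widetilde\Gamma,v)$ is killed by a nonzero element of $\uv$, or fixed by a nonscalar element of $U_v$. In both cases this element is a graded, normal, nonscalar endomorphism of $E$ commuting with all the maps that make up $x$. Let $P$ be the orthogonal projector onto one of its eigenspaces. Being a polynomial in that endomorphism, $P$ is graded and commutes with the same maps. Its image has a dimension vector $w$ with $0<w<v$. The element
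\[
Z=i\Big(P-\frac{\tr P}{n}\Id\Big)\in\uv
\]
satisfies $Zx=0$ and $|Z|^2\le n$. For $a\in\{I,J,K\}$, formula \eqref{eq_mu} gives $\langle\mu_a(x),Z\rangle=0$, whereas $\langle\theta_a,Z\rangle=-\sum_jw_j\theta_{a,j}$ because $v\cdot\theta=0$. By the Cauchy--Schwarz inequality,
\[
|\muH(x)-\theta|\ge\frac1{\sqrt n}\,\min_{0<w<v}|w\cdot\theta|.
\]
The right-hand side is positive and independent of $x$, which proves both claims.
\end{proof}

\subsection{Trivialization of the family of quiver varieties}
\begin{proof}[Proof of Theorem \ref{th_hk}]
By Lemma \ref{lemma_hk_reg} the convex set $V$ is disjoint from $\Delta$, so Theorem \ref{th_linear} provides $f$. The scalars in $U_v$ act trivially, and by the same lemma the quotient of $U_v$ by its scalars acts freely on $\muH\inv(V)$. This group is compact, so the orbit spaces are manifolds, and $f$ and $f\inv$ descend to smooth maps between them.
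\end{proof}

The consequence for cohomology is drawn as in \cite{Bal}. Let $\pi:\muH\inv(H_v^{\reg})/U_v\to H_v^{\reg}$ be the map induced by $\muH$.

\begin{corollary}
For any field $\Lambda$, the sheaves $R^k\pi_*\Lambda$ and $R^k\pi_!\Lambda$ are constant.
\end{corollary}
\begin{proof}
They are locally constant by Theorem \ref{th_hk}. If $H_v^{\reg}$ is not empty, it is obtained from a vector space by removing finitely many subspaces of codimension $3$, so it is connected and simply connected.
\end{proof}

\end{document}
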